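\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\W}{\mathcal W}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theo}{Theorem}
\newtheorem*{theoohne}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{korbew}{Corollary of the proof}
\theoremstyle{remark}
\newtheorem*{bemerkung}{Remark}

\begin{document}

\title{Rigidity and non-rigidity of translation functors}
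\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a linear endofunctor of the category of all modules over a complex
semisimple Lie algebra. Assume only that $F$ has both adjoints and preserves
finite generation. We show that, up to diagram automorphisms, $F$ shifts central
characters by integral weights and multiplies finite dimensional characters just
as a tensor functor does. The proof rests on a determination of the minimal
primitive quotients that are linked to a very general one by a Noetherian
bimodule. We then show that these data do not determine the functor: on the
category of all modules the Bernstein--Gelfand classification of projective
functors fails, in families of arbitrarily large dimension.
\end{abstract}
\maketitle

\tableofcontents

\section{\bf Introduction}

Let $\g$ be a semisimple Lie algebra over an algebraically closed field $k$ of
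characteristic zero, with triangular decomposition $\n^-\oplus\h\oplus\n$.
We write $U$ for its enveloping algebra, $Z$ for the center of $U$,
$R\supset R^+$ for the roots, $\W$ for the Weyl group and $\rho$ for the half sum
of the positive roots. The weight lattice is $P$, and $P^{++}$ is the set of its
regular dominant elements.

All parameters are shifted by $\rho$. So the Verma module $M(\tau)$ has highest
weight $\tau-\rho$, and $z\in Z$ acts on it by a scalar $z(\tau)=z(w\tau)$.
Let $\chi(\tau)\subset Z$ be the corresponding maximal ideal and put
$U_\tau:=U/U\chi(\tau)$. For $\tau\in P^{++}$ the simple quotient $V(\tau)$ of
$M(\tau)$ has dimension
\[ D(\tau):=\prod_{\alpha\in R^+}
   \frac{\langle\tau,\alpha^\vee\rangle}{\langle\rho,\alpha^\vee\rangle}. \]

By a \emph{tensor functor} we mean a functor $E\otimes-$, where $E$ is a finite
dimensional module. Kostant \cite{ko2} showed that it moves $\chi(\tau)$ only to
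the $\chi(\tau+\mu)$ with $\mu$ a weight of $E$. Bernstein and Gelfand \cite{bg}
classified the direct summands of tensor functors on $Z$-finite modules, among
them the translation functors. Bernstein \cite{be} computed their relative
traces, and G\"unzl \cite{gu} determined how translation functors and their
compositions vary with $\tau$.

This theory takes the tensor product as given, and two questions remain.
Are its rules special to the tensor product, or does the category of
$\g$-modules force them on every functor of finite size? And if $\tau$ is allowed
to vary, do the rules still determine the functor? We show that the rules are
forced, and that they do not determine the functor.

Let $\g'$ be a second semisimple Lie algebra, whose data we mark with a prime.
\emph{We assume throughout that $\dim\g'=\dim\g$.} The main case is $\g'=\g$.
Call a $k$-linear functor $F:\g'\text{-mod}\to\g\text{-mod}$ between the
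categories of all modules \emph{finite} if it has a left and a right adjoint and
preserves finite generation. Tensor functors are finite. So are twists by
automorphisms of $U$, which can be wild \cite{jo}, and so are all composites and
direct summands of finite functors. In particular a finite functor need not
preserve weight modules or the category $\mathcal O$.

Let $\Gamma$ be the finite set of linear maps $\sigma:\h'^*\to\h^*$ induced by
isomorphisms of Dynkin diagrams. Our main result is a converse to Kostant's
theorem.

\begin{theoohne}
Let $k=\CC$ and let $F$ be a finite functor. There are unique $\W$-invariant
functions $m_\sigma:P\to\NN$ of finite support, $\sigma\in\Gamma$, such that
\[ \ch F(V)=\sum_{\sigma\in\Gamma}\Big(\sum_{\mu\in P}m_\sigma(\mu)e^\mu\Big)\,
   \sigma(\ch V) \]
for all finite dimensional $V$. If $M$ is any module with central character
$\chi(\tau)$, then $F(M)$ is $Z$-finite, and its central characters are among
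the $\chi(\sigma\tau+\mu)$ with $m_\sigma(\mu)>0$.
\end{theoohne}

Thus $F\neq0$ forces $\g\cong\g'$. If $\g=\g'$ and the Dynkin diagram has no
symmetry, then $F(V)\cong F(\CC)\otimes V$ for all finite dimensional $V$.

The theorem is deduced in Chapter \ref{finite} from a statement about a single
central character. Call a weight \emph{very general} if its values on the simple
coroots are algebraically independent over $\QQ$. In Chapter \ref{general} we
prove, in a slightly stronger form, the following

\begin{theoohne}
Let $\tau\in\h^*$ be very general and $\lambda\in\h^*$ arbitrary. A
$U_\lambda$-$U_\tau$-bimodule which is faithful and finitely generated on both
sides exists if and only if $\lambda\in A\tau+P$ for an automorphism $A$ of the
root system.
\end{theoohne}

The closest earlier results concern invertible bimodules. Polo \cite{po} proved
that the Morita class of $U$ determines $\g$, and described how automorphisms of
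$U$ act on $Z$. For $\sltwo$ the algebras $U_\tau$ were classified up to
isomorphism by Dixmier \cite{di2} and up to Morita equivalence by Hodges
\cite{ho}. Tikaradze \cite{ti} obtained related rigidity results by reduction
modulo $p$. A bimodule which is not invertible gives no map between the centers,
only a correspondence. We split this correspondence by testing it on finite
dimensional modules and applying Hilbert's irreducibility theorem.

Chapter \ref{exotic} answers the second question.

\begin{theoohne}
Let $k=\CC$, $\g\neq0$ and $d\ge1$. There are a finite dimensional module $E$ and
pairwise non-isomorphic direct summands $F_c$ of a tensor functor on
$\g\text{-}\mathrm{mod}$, indexed by $c\in(\CC^\times)^d$, which all become
isomorphic to $E\otimes-$ on $Z$-finite modules.
\end{theoohne}

For simple $E$ with one dimensional weight spaces we classify all such forms of
$E\otimes-$. For $\sltwo$ and $\dim E=n+1$ they are parametrized by a torus of
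dimension $\lfloor(n-1)^2/4\rfloor$. These functors are noncommutative relatives
of the nontrivial equivariant vector bundles of Schwarz \cite{sch} and Knop
\cite{kn}. The idea of producing such bundles as kernels of surjections between
trivial ones is taken from Masuda and Petrie \cite{mp}.

\section{\bf Preliminaries}

All bimodules are central over the ground field.

\subsection{The algebras $U_\tau$}

Let $\g_\QQ$ be the split rational form of $\g$, with enveloping algebra $U_\QQ$,
center $Z_\QQ$ and simple root vectors $e_i$. We use three classical facts.

\begin{itemize}
\item[(F1)] $U_\tau$ is a Noetherian domain. It is simple if
 $\langle\tau,\alpha^\vee\rangle\notin\ZZ$ for all $\alpha\in R$
 (\cite[8.4]{di}, \cite[4.3]{bg}).
\item[(F2)] There is a subspace $H\subset U_\QQ$, stable under the adjoint action,
 with $U_\QQ=H\otimes Z_\QQ$. A simple finite dimensional module $E$ occurs in $H$
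 with multiplicity $\dim E_0$ \cite{ko1}. We write $H_E$ for the isotypic
 component.
\item[(F3)] For $\gamma\in P^{++}$ the multiplicity of $E$ in $\End_kV(\gamma)$
 is the dimension of
 $\{v\in E_0\mid e_i^{\langle\gamma,\alpha_i^\vee\rangle}v=0\text{ for all }i\}$
 \cite{prv}.
\end{itemize}

\begin{lemma}\label{faithful}
\begin{itemize}
\item[(a)] Let $H_1\subset H$ be finite dimensional. If all
 $\langle\gamma,\alpha_i^\vee\rangle$ are large enough, then
 $H_1\otimes k\to\End_kV(\gamma)$ is injective.
\item[(b)] For every integer $c\ge1$ there is an $E$ with the following property.
 If $\gamma\in P^{++}$ and $\langle\gamma,\alpha^\vee\rangle\le c$ for some
 $\alpha\in R^+$, then $H_E\otimes k\to\End_kV(\gamma)$ is not injective.
\end{itemize}
\end{lemma}

\begin{proof}
The map $H\otimes k\to\End_kV(\gamma)$ is equivariant and onto. By (F2) and (F3)
it is injective on $H_E\otimes k$ exactly when every
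$e_i^{\langle\gamma,\alpha_i^\vee\rangle}$ kills $E_0$. This gives (a).
For (b) let $E$ have highest weight $2c\rho$. Each $c\alpha_i$ is a weight of $E$,
so $e_i^cE_0\neq0$ for all $i$. The assumption on $\gamma$ implies
$\langle\gamma,\alpha_i^\vee\rangle\le c$ for some $i$.
\end{proof}

\begin{lemma}\label{torsion}
Let $A_1$ be a Noetherian ring and $A_2$ a simple Noetherian domain. An
$A_1$-$A_2$-bimodule which is finitely generated over $A_1$ is torsion free over
$A_2$.
\end{lemma}

\begin{proof}
The $A_2$-torsion submodule $T$ is a sub-bimodule, so it has finitely many
generators over $A_1$. Their annihilators in $A_2$ are nonzero right ideals of an
Ore domain and therefore have nonzero intersection. Hence the annihilator of $T$
in $A_2$ is a nonzero two-sided ideal, and $T=0$.
\end{proof}

\subsection{An arithmetic lemma}

We shall use Chevalley's extension theorem in the following form. If
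$L_0\subset L$ are finitely generated domains over $\QQ$, there is a nonzero
$q\in L_0$ such that every homomorphism $s:L_0\to\overline\QQ$ with $s(q)\neq0$
extends to $L$.

\begin{lemma}\label{hilbert}
Let $L$ be a finitely generated domain over $\QQ$ which contains a polynomial
ring $\QQ[x]=\QQ[x_1,\ldots,x_r]$, and let $y\in L$. Suppose that $s(y)\in\ZZ$
for every homomorphism $s:L\to\overline\QQ$ with $s(x)\in\ZZ^r$.
Then $y\in\QQ[x]$.
\end{lemma}

\begin{proof}
Apply the extension theorem to $L_0=\QQ[x,y]$. If $y$ were transcendental over
$\QQ(x)$, we could find $s$ with $s(x)\in\ZZ^r$ and $s(y)\in\frac12+\ZZ$.
So $L_0=\QQ[x,Y]/(f)$ with $f$ irreducible. Replacing $q$ by a multiple we may
assume $q\in\QQ[x]$.

By Hilbert's irreducibility theorem \cite[Ch.~3]{se} there is a $t\in\ZZ^r$ such
that $q(t)\ne0$ and $f(t,Y)$ is irreducible over $\QQ$ of degree $\deg_Yf$.
Each root of $f(t,Y)$ is a value $s(y)$, hence an integer. Therefore
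$\deg_Yf=1$, and $y=a/b$ with $a,b\in\ZZ[x]$ coprime in $\QQ[x]$.

Suppose that $b$ involves a variable, say $x_1$. There are $u,v\in\ZZ[x]$ with
$ua+vb=c$ and $0\neq c\in\ZZ[x_2,\ldots,x_r]$. Fix integer values of
$x_2,\ldots,x_r$ for which $c$ and $q$ remain nonzero and $b$ remains
nonconstant. For all large integer values of $x_1$ the integer $b$ divides $a$,
and so it divides $c$. This is impossible.
\end{proof}

\subsection{Isogenies}

An \emph{isogeny} is a linear bijection $A:\h'^*\to\h^*$ such that $AP'\subset P$
and $D\circ A$ is a scalar multiple of $D'$. For $\sltwo$ we identify $\h^*=k$
and $P=\ZZ$. The isogenies are then the nonzero integers.

\begin{lemma}\label{isogeny}
An isogeny with $AP'=P$ is an isomorphism of root systems.
\end{lemma}

\begin{proof}
The transpose of $A$ is an isomorphism of coroot lattices. Comparing the linear
factors of $D\circ A$ and $D'$, we see that it matches the lines spanned by
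coroots. Every coroot belongs to a basis of the coroot lattice, so it is
primitive. Hence the transpose maps the coroots of $\g$ bijectively onto those of
$\g'$.
\end{proof}

\section{\bf Bimodules at a very general weight}\label{general}

\subsection{Theorem \ref{theoeins} and proof}

Embeddings of algebras are not required to preserve the unit.

\begin{theo}\label{theoeins}
Suppose $\rk\g\le\rk\g'$. Let $\tau\in\h'^*$ be very general and let
$\lambda\in\h^*$.
\begin{itemize}
\item[(a)] If $U_\lambda$ embeds in a matrix algebra over $U'_\tau$, then
 $\lambda\in A\tau+P$ for an isogeny $A$. For $\g=\g'=\sltwo$ the converse holds.
\item[(b)] A $U_\lambda$-$U'_\tau$-bimodule which is faithful and finitely
 generated on both sides exists if and only if $\lambda\in A\tau+P$ for an
 isomorphism $A$ of root systems.
\end{itemize}
\end{theo}

The main work lies in the next statement, whose proof is postponed to
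\ref{proofprop}.

\begin{proposition}
Keep the assumptions of Theorem \ref{theoeins}. Let $B$ be a
$U_\lambda$-$U'_\tau$-bimodule which is faithful on the left, and finitely
generated and torsion free on the right. Then $\lambda\in A\tau+P$ for an isogeny
$A$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{theoeins}]
Given an embedding $\varphi:U_\lambda\to\Mat_n(U'_\tau)$, apply the Proposition
to $B=\varphi(1)(U'_\tau)^n$. This proves the first assertion of (a).

Let $B$ be a bimodule as in (b). It is torsion free on the right by (F1) and
Lemma \ref{torsion}, so $\lambda=A\tau+\nu$ for an isogeny $A$ and some
$\nu\in P$. In particular the two ranks agree and $\lambda$ is very general.
The Chevalley anti-automorphisms of $U$ and $U'$ fix the centers, and they turn
$B$ into a $U'_\tau$-$U_\lambda$-bimodule. The same argument now gives
$\tau=A_1\lambda+\nu_1$ with an isogeny $A_1$ and $\nu_1\in P'$. Since $\tau$ is
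very general, $A_1A=1$. Hence $AP'=P$, and Lemma \ref{isogeny} applies.

For the converse in (b), note that $A$ lifts to an isomorphism $\g'\cong\g$. We
may therefore assume $\g'=\g$ and $\lambda=\tau+\nu$. Choose a finite dimensional
$E$ having $\nu$ as a weight. The $\chi(\tau+\mu)$ with $\mu\in P$ are pairwise
distinct, so $E\otimes M(\tau)$ is a direct sum of Verma modules $M(\tau+\mu)$.
As $U_\tau$ acts faithfully on $M(\tau)$, the bimodule $E\otimes U_\tau$ is a
direct sum of nonzero $U_{\tau+\mu}$-$U_\tau$-bimodules, one for each weight
$\mu$ of $E$. The summand for $\nu$ is finitely generated on both sides, and it
is faithful by (F1).

This summand is also projective on the right, so $U_{\tau+\nu}$ embeds in a
matrix algebra over $U_\tau$. For the converse in (a) it thus remains to embed
$U_{d\tau}=U_{-d\tau}$ in $\Mat_d(U_\tau)$ for $\g=\sltwo$ and $d\ge1$. This is
done in \ref{dilation}.
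\end{proof}

\subsection{Proof of the Proposition}\label{proofprop}

Put $N:=|R^+|$ and $N':=|R'^+|$. Our assumptions on dimension and rank give
$N\ge N'$.

\subsubsection{Specialization}
Choose generators $b_1,\ldots,b_n$ of the right module $B$. A finitely generated
torsion free module over a Noetherian domain embeds in a free module of finite
rank. So there is an injective map of right modules $j:B\to(U'_\tau)^m$.
Since $U'_\tau$ is simple, there is a relation
\begin{equation}\label{one}
 1=\sum_l u_l\,y_l\,v_l
\end{equation}
with $u_l,v_l\in U'_\tau$, in which each $y_l$ is a coordinate of some $j(b_i)$.

Let $L\subset k$ be a finitely generated $\QQ$-algebra which contains
$D'(\tau)^{-1}$ and the values of $\tau$ and $\lambda$ on the simple coroots.
By (F2) we have the subring
\[ U'_L:=U'_\QQ\otimes_{Z'_\QQ}L=H'\otimes L\subset U'_\tau . \]
Enlarging $L$, we may assume that the $u_l$, the $v_l$ and the coordinates of the
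$j(b_i)$ lie in $U'_L$, and that $B_L:=\sum_ib_iU'_L$ is stable under $\g_\QQ$.

Consider a homomorphism $s:L\to\overline\QQ$ with $t:=s(\tau)\in P'$. The weight
$t$ is regular. Let $V$ be the simple finite dimensional $\g'$-module over
$\overline\QQ$ with central character $\chi(t)$. It is a $U'_L$-module on which
$L$ acts through $s$. Set
\[ M_s:=B_L\otimes_{U'_L}V . \]
This is a $\g$-module over $\overline\QQ$ with central character
$\chi(s(\lambda))$, and its dimension is at most $n\,|D'(t)|$. It is nonzero,
because by \eqref{one} the map $j\otimes1:M_s\to V^m$ is nonzero. Therefore
\begin{equation}\label{bound}
 s(\lambda)\text{ is regular and integral, and }\quad
 |D(s(\lambda))|\le n\,|D'(t)| .
\end{equation}

Apply Lemma \ref{hilbert} to the coordinates of $\lambda$. We obtain
$\lambda=p(\tau)$ for a polynomial map $p$ with rational coefficients. By the
extension theorem there is a polynomial $q\neq0$ such that every $t\in P'$ with
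$q(t)\neq0$ is of the form $s(\tau)$. For these $t$ the statement \eqref{bound}
holds with $s(\lambda)=p(t)$.

\subsubsection{No factor of $D\circ p$ is constant}
Suppose that $\langle p,\alpha^\vee\rangle$ is constant for some root $\alpha$.
By \eqref{bound} its absolute value $c$ is a positive integer. Choose $E$ as in
Lemma \ref{faithful}(b). Since $B$ is faithful, the linear map
\[ \Phi:H_E\otimes k\longrightarrow(U'_\tau)^{mn},\qquad
   u\longmapsto\big(j(ub_1),\ldots,j(ub_n)\big) \]
is injective. It sends $H_E$ into $(H_1'\otimes L)^{mn}$ for some finite
dimensional $H_1'\subset H'$, so it is given by a matrix over $L$. Adjoin to $L$
the inverse of a nonzero maximal minor, and change $q$ accordingly. Then every
specialization $\Phi_s$ is injective.

Now choose $s$ such that $t=s(\tau)$ is integral and lies so deep in the dominant
chamber that $H_1'\otimes\overline\QQ$ embeds in $\End V$. This is possible by
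Lemma \ref{faithful}(a). If $u\in H_E\otimes\overline\QQ$ kills $M_s$, then all
coordinates of $\Phi_s(u)$ kill $V$, and so $u=0$.

On the other hand $M_s$ is a direct sum of copies of $V(\gamma)$, where $\gamma$
is the dominant conjugate of $p(t)$, and $\gamma$ takes the value $c$ on a
positive coroot. This contradicts the choice of $E$.

\subsubsection{The map $p$ is affine}
Let $t\in P'$ be a point at which the leading forms of $q$ and of $D\circ p$ do
not vanish. Apply \eqref{bound} to the multiples $lt$ and let $l\to\infty$.
We get $\deg(D\circ p)\le N'$. But $D\circ p$ is a product of $N\ge N'$
nonconstant factors. Hence $N=N'$ and all factors have degree one. Thus
$p(t)=At+\nu$ with $A$ linear and $D\circ A\neq0$.

The same limit gives $|D(At)|\le n|D'(t)|$, and by homogeneity and continuity
this holds for all real $t$. So each of the $N'$ distinct linear factors of $D'$
divides $D\circ A$, and $D\circ A$ is a nonzero scalar multiple of $D'$. It
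follows that all coroots of $\g'$ vanish on $\ker A$. Hence $A$ is injective, and
it is bijective because $\rk\g\le\rk\g'$.

Finally let $\mu\in P'$, and choose $t\in P'$ with $q(t)q(t+\mu)\neq0$. Then
$A\mu=p(t+\mu)-p(t)$ lies in $P$. So $AP'\subset P$ and $\nu=p(t)-At\in P$.
\qed

\subsection{Dilations of $\sltwo$}\label{dilation}

Let $e,h,f$ be the standard basis of $\sltwo$ and put
\[ C:=4fe+(h+1)^2=4ef+(h-1)^2 . \]
Then $C(\tau)=\tau^2$. For a module $M$ and $d\ge1$ we define operators on
$\bigoplus_{a=0}^{d-1}M\epsilon_a$ by
\begin{align*}
 \tilde h(x\epsilon_a)&=(dh+2a+1-d)x\,\epsilon_a,\\
 \tilde e(x\epsilon_{a-1})&=x\,\epsilon_a,&
 \tilde e(x\epsilon_{d-1})&=ex\,\epsilon_0,\\
 \tilde f(x\epsilon_a)&=\tfrac14\big(d^2C-(dh+2a-d)^2\big)x\,\epsilon_{a-1},&
 \tilde f(x\epsilon_0)&=d^2fx\,\epsilon_{d-1},
\end{align*}
where $1\le a\le d-1$ in the last two lines. On each summand one reads off
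$[\tilde h,\tilde e]=2\tilde e$, $[\tilde h,\tilde f]=-2\tilde f$ and
\[ 4\tilde f\tilde e=d^2C-(\tilde h+1)^2,\qquad
   4\tilde e\tilde f=d^2C-(\tilde h-1)^2 . \]
Hence $[\tilde e,\tilde f]=\tilde h$. We obtain a homomorphism $U\to\Mat_d(U)$
with $C\mapsto d^2C$, and therefore $U_{d\tau}\to\Mat_d(U_\tau)$. For very
general $\tau$ the latter is injective by (F1).

\begin{bemerkung}
The resulting endofunctor of $\sltwo$-mod has both adjoints and sends $V(t)$ to
$V(dt)$. So the preservation of finite generation cannot be dropped from our main
theorem.
\end{bemerkung}

\section{\bf The relative trace of a finite functor}\label{finite}

From now on $\g$ and $\g'$ are complex Lie algebras.

\subsection{The relative trace}

Let $F$ be a finite functor. Since it has a right adjoint, the Eilenberg--Watts
theorem gives $F\cong B\otimes_{U'}-$ with $B=F(U')$. Since it has a left adjoint,
it is exact and commutes with products. So $B$ is flat and finitely presented
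over $U'$, that is, finitely generated projective. By assumption $B$ is also
finitely generated over $U$.

Write $B=\varepsilon(U')^n$ with an idempotent matrix $\varepsilon$. An
endomorphism $a$ of the right module $B$ is then a matrix $(a_{il})$ in
$\varepsilon\Mat_n(U')\varepsilon$. Let $u\mapsto u^\natural$ be the projection of
$U'=Z'\oplus[\g',U']$ onto $Z'$ and set
\[ \tr(a):=\sum_ia_{ii}^\natural\in Z' . \]
This is the Hattori--Stallings trace. For a tensor functor it is the relative
trace of \cite{be}. For every $t\in P'^{++}$ we have
\begin{equation}\label{trace}
 \Tr\big(a,F(V(t))\big)=D'(t)\,\tr(a)(t).
\end{equation}

Let $S\supset Z'$ be the ring of polynomial functions on $\h'^*$ and $K$ its
field of fractions. We extend $\tr$ linearly to endomorphisms of
$B_K:=B\otimes_{Z'}K$. Formula \eqref{trace} then remains valid at every $t$
where the denominators of $a$ do not vanish.

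\subsection{Theorem \ref{theozwei} and proof}

\begin{theo}\label{theozwei}
For every finite functor $F$ there are unique $\W$-invariant functions
$m_\sigma:P\to\NN$ of finite support, $\sigma\in\Gamma$, with the following
properties.
\begin{itemize}
\item[(a)] For all finite dimensional $\g'$-modules $V$,
 \[ \ch F(V)=\sum_{\sigma,\mu}m_\sigma(\mu)\,e^\mu\,\sigma(\ch V). \]
\item[(b)] There is an $l\ge1$ such that for all $t\in\h'^*$, all $U'_t$-modules
 $M$ and all $z\in Z$ the module $F(M)$ is killed by
 \[ \prod_{m_\sigma(\mu)>0}\big(z-z(\sigma t+\mu)\big)^l . \]
\end{itemize}
\end{theo}

As in \cite{gu} we make use of the tautological weight
$\tau\in\h'^*\otimes K$, whose value on $h\in\h'$ is $h\in S$. It is very
general. Consequently different pairs $(\sigma,\mu)\in\Gamma\times P$ give
different homomorphisms $Z\to S$, $z\mapsto z(\sigma\tau+\mu)$.

\begin{lemma}\label{generic}
The algebra $Z\otimes K$ acts on $B_K$ through a finite dimensional quotient.
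Every character of this quotient is of the form $z\mapsto z(\sigma\tau+\mu)$ with
$\sigma\in\Gamma$ and $\mu\in P$.
\end{lemma}

\begin{proof}
First we show that every $z\in Z\setminus\{0\}$ acts injectively on $B$. Its
kernel is a bimodule which is finitely generated on both sides. So its left and
right Gelfand--Kirillov dimensions agree \cite[Ch.~5]{kl}. On the left it is a
module over $U/zU$ and has dimension less than $\dim\g$. On the right it is a
submodule of a free module, so it has dimension $\dim\g'=\dim\g$ unless it is
zero.

Let $k$ be an algebraic closure of $K$. Then $B_k:=B\otimes_{Z'}k$ is a
$(U\otimes k)$-$U'_\tau$-bimodule, finitely generated on both sides. By (F1) and
Lemma \ref{torsion} each of its nonzero subquotients has positive rank over
$U'_\tau$. So $B_k$ has finite length as a bimodule. By Quillen's lemma
\cite[2.6]{di}, $Z$ acts on each composition factor through a character
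$z\mapsto z(\lambda)$ with $\lambda\in\h^*\otimes k$. This proves the first
assertion.

Since $k$ is flat over $Z'$, every nonzero $z\in Z$ is injective on $B_k$. By
finite length it is bijective, so $z(\lambda)\neq0$. Thus the coordinates of
$\lambda$ are algebraically independent over $\CC$. It follows that
$\rk\g\le\rk\g'$ and that $U_\lambda$ is simple. We may therefore apply
Theorem \ref{theoeins}(b), over $k$, to the composition factor. We find
$\lambda\in A\tau+P$ for an isomorphism $A$ of root systems. Replacing $\lambda$
by a $\W$-conjugate we arrange $A\in\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theozwei}]
Let $\Lambda$ be the finite set of pairs $(\sigma,\mu)$ which occur in
Lemma \ref{generic}. For some $l$, all the products
$\prod_\Lambda(z-z(\sigma\tau+\mu))^l$ kill $B_K$. By (F2) the module
$B\otimes_{Z'}S$ is torsion free over $S$, so they kill this module too.
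Specializing $\tau$ to $t$ we obtain (b), provided that $\Lambda$ is the set
where $m_\sigma(\mu)>0$.

Let $\pi_{\sigma,\mu}$ be the projection of $B_K$ onto the generalized eigenspace
belonging to $(\sigma,\mu)\in\Lambda$. It is a nonzero matrix over
$U'\otimes_{Z'}K$. This algebra is simple, so the entries of $\pi_{\sigma,\mu}$
generate the unit ideal. Choose $0\neq q\in S$ such that these projections, and
the expressions of $1$ through their entries, are defined over $S[q^{-1}]$.
Let $\Sigma$ be the set of all $t\in P'^{++}$ such that $q(t)\neq0$ and
\[ \sigma t+\mu\in P^{++},\qquad D'(t)\le2D(\sigma t+\mu)
   \qquad\text{for all }(\sigma,\mu)\in\Lambda . \]
The displayed conditions hold deep in the dominant chamber, so $\Sigma$ is
Zariski dense.

For $t\in\Sigma$ the module $F(V(t))$ is the direct sum of the images of the
$\pi_{\sigma,\mu}$. Each image is nonzero and is a sum of copies of
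$V(\sigma t+\mu)$. By \eqref{trace} the number of copies is
\begin{equation}\label{mult}
 \frac{D'(t)\,\tr(\pi_{\sigma,\mu})(t)}{D(\sigma t+\mu)} .
\end{equation}
Since $\dim F(V(t))\le nD'(t)$, this rational function of $t$ takes on $\Sigma$
only values in $\{1,\ldots,2n\}$. It is therefore constant, and we call the
constant $m_\sigma(\mu)$. Outside $\Lambda$ we put $m_\sigma(\mu):=0$. This
completes the proof of (b).

Now apply \eqref{trace} to the action of $z\in Z$. We get
\begin{equation}\label{bernstein}
 D'(t)\,\tr(z)(t)=\sum_{\sigma,\mu}m_\sigma(\mu)\,D(\sigma t+\mu)\,
   z(\sigma t+\mu)
\end{equation}
for $t\in\Sigma$. Both sides are polynomials, so this holds for all $t$.

The left hand side is anti-invariant under $\W'$. Substituting $wt$ for $t$ shows
that \eqref{bernstein} stays true when $m_\sigma(\mu)$ is replaced by
$m_\sigma(\sigma w\sigma^{-1}\mu)$. Distinct homomorphisms $Z\to K$ are linearly
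independent over $K$. Hence each $m_\sigma$ is $\W$-invariant, and
$\sum_\mu m_\sigma(\mu)e^\mu$ is the character of a virtual module $E_\sigma$.

Let finally $t\in P'^{++}$ be arbitrary. The left hand side of \eqref{bernstein}
is the trace of $z$ on $F(V(t))$. By Weyl's character formula the right hand side
is its trace on the virtual module $\sum_\sigma E_\sigma\otimes V(\sigma t)$.
Simple finite dimensional modules have pairwise distinct central characters, so
these two virtual modules coincide. This proves (a). For uniqueness, take $t$
such that the weights $\sigma t+\mu$ involved are distinct and lie in $P^{++}$.
Then (a) says that $m_\sigma(\mu)$ is the multiplicity of $V(\sigma t+\mu)$ in
$F(V(t))$.
\end{proof}

\begin{korbew}
Bernstein's trace formula holds for every finite functor, in the form
\eqref{bernstein}. Moreover
\[ \tr(\pi_{\sigma,\mu})=m_\sigma(\mu)\prod_{\alpha\in R^+}
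   \frac{\langle\sigma\tau+\mu,\alpha^\vee\rangle}
        {\langle\sigma\tau,\alpha^\vee\rangle}. \]
\end{korbew}

For $\sigma=1$ and dominant $\mu$ the product is, after our shift by $\rho$, the
triangle function $\Delta(-\mu,\mu;w_0)$ of \cite{gu}.

\section{\bf Forms of a tensor functor}\label{exotic}

In this chapter $\g'=\g$. The functor $X\otimes-$ on $\g$-mod is given by the
bimodule $X\otimes U$, and natural transformations correspond to bimodule maps.
For any bimodule $Y$ we have $\Hom(X\otimes U,Y)=\Hom_\g(X,Y)$, where $\g$ acts
on $Y$ by the adjoint action. So $X\otimes U$ is projective among the bimodules
on which this action is locally finite. By (F2) its isotypic components are
finitely generated right $Z$-modules.

A \emph{form} of $E\otimes-$ is a direct summand $F$ of some tensor functor on
$\g$-mod such that $F(\CC)\cong E$.

\subsection{Determinants of natural automorphisms}

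Let $a$ be a natural endomorphism of $X\otimes-$. It is given by an element of
$\End_\CC X\otimes U$. The module $X\otimes M(\tau)$ is free over $U(\n^-)$.
Tensoring with the highest weight vector identifies $X_\mu$ with the weight space
of $H_0(\n^-,X\otimes M(\tau))$ of weight $\tau+\mu-\rho$. Thus $a$ induces
operators $a_\mu(\tau)\in\End X_\mu$, and these are polynomial in $\tau$.

\begin{lemma}\label{local}
Every form of $E\otimes-$ is isomorphic to $E\otimes-$ on the category of
$Z$-finite modules.
\end{lemma}

\begin{proof}
Let $F$ be the image of an idempotent $a$. The rank $m(\mu)$ of the idempotent
$a_\mu(\tau)$ does not depend on $\tau$. Hence
$\ch F(M)=\big(\sum m(\mu)e^\mu\big)\ch M$ for Verma modules $M$, and so for all
$M\in\mathcal O$. Taking $M=\CC$ shows that the first factor is $\ch E$. By
\cite[3.3, 3.4]{bg}, direct summands of tensor functors on $Z$-finite modules are
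isomorphic as soon as they agree on the Grothendieck group of $\mathcal O$.
\end{proof}

\begin{lemma}\label{det}
Let $a$ be a natural automorphism of $X\otimes-$ and let $V$ be simple and finite
dimensional. Then $a$ has the same determinant on $\Hom_\g(V,X\otimes\CC)$ as on
$\Hom_\g(\CC,X\otimes V^*)$.
\end{lemma}

\begin{proof}
The polynomial $\det a_\mu(\tau)$ has no zeros, so it is a constant $c(\mu)$.
We put $c(\mu)=1$ if $X_\mu=0$.

We claim that $c(w\mu)=c(\mu)$ for $w\in\W$. Let $\tau$ be very general, and let
$\mathcal E$ be the algebra of natural endomorphisms of $X\otimes-$ on
$U_\tau$-modules. Each $M(w\tau)$ is projective in $\mathcal O$. So by
\cite[3.5]{bg} evaluation is an isomorphism
\[ \mathcal E\stackrel{\sim}{\longrightarrow}\End_\g\big(X\otimes M(w\tau)\big)
   =\prod_\mu\End X_{w\mu}. \]
The factor $\End X_{w\mu}$ is cut out by the projection onto the central
character $\chi(\tau+\mu)$, whatever $w$ is. Hence $a_\mu(\tau)$ and
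$a_{w\mu}(w\tau)$ correspond to each other under an isomorphism of matrix
algebras. This proves the claim.

Now let $t,\gamma\in P^{++}$. Tensor the Bernstein--Gelfand--Gelfand resolution
of $V(t)$ with $X$, take $\n^-$-coinvariants, and pass to the weight
$\gamma-\rho$. The result is a complex with terms
$\bigoplus_{\ell(w)=i}X_{\gamma-wt}$, on which $a$ acts by the operators
$a_{\gamma-wt}(wt)$. It computes $H_*(\n^-,X\otimes V(t))_{\gamma-\rho}$. Since
$\gamma$ is dominant and regular, this homology is concentrated in degree zero,
where it is $\Hom_\g(V(\gamma),X\otimes V(t))$. So the determinant of $a$ on the
latter space is
\[ \delta(\gamma,t)=\prod_{w\in\W}c(\gamma-wt)^{(-1)^{\ell(w)}} . \]
Let $w_0$ be the longest element of $\W$. For $V=V(\gamma)$ we have to compare
$\delta(\gamma,\rho)$ with $\delta(\rho,-w_0\gamma)$. The weight
$\rho+ww_0\gamma$ is conjugate to $\gamma-w_0w^{-1}w_0\rho$, and $w_0w^{-1}w_0$
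has the same length as $w$. So the two products agree.
\end{proof}

\subsection{Construction of forms}

\begin{theo}\label{theodrei}
Let $\g\neq0$ and $d\ge1$. There is a finite dimensional module $E$ such that
$E\otimes-$ has pairwise non-isomorphic forms $F_c$, $c\in(\CC^\times)^d$. They
are direct summands of one tensor functor.
\end{theo}

\begin{proof}
Choose pairwise non-isomorphic nontrivial simple finite dimensional modules
$V_1,\ldots,V_d$, and let $V$ be their direct sum. Consider the sub-bimodule of
$V\otimes U$ generated by all isotypic components whose type is none of the
$V_i$. It is finitely generated. So it is the image of a map
$u:E\otimes U\to V\otimes U$, where $E$ is finite dimensional and contains no
$V_i$.

Only the types $V_i$ occur in the cokernel $Q$ of $u$. Hence $Q$ is a finitely
generated right $Z$-module. Its support is finite. Indeed, if $Q/Q\chi\neq0$,
then this finite dimensional bimodule has a quotient $Y_1\otimes Y_2^*$ with
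$Y_1,Y_2$ simple and with $\chi Y_2=0$. The Cartan component of
$Y_1\otimes Y_2^*$ must be one of the $V_i$, which leaves finitely many
possibilities for $Y_2$.

Let $\mathcal X$ be the finite set consisting of this support and of the central
characters of $\CC,V_1^*,\ldots,V_d^*$. For $c\in(\CC^\times)^d$ choose
$z_i\in Z$ with value $c_i$ at the central character of $V_i^*$ and with value
$1$ at the other points of $\mathcal X$. Put $X:=E\oplus V$ and define
\[ v_c:X\otimes U\longrightarrow V\otimes U \]
to be $u$ on $E\otimes U$ and right multiplication by $z_i$ on $V_i\otimes U$.
The product $z_1\cdots z_d$ acts bijectively on $Q$. So $v_c$ is onto, and hence
split. Let $F_c$ be the direct summand of $X\otimes-$ given by its kernel. Then
$F_c(\CC)\oplus V\cong X$, so $F_c$ is a form of $E\otimes-$.

Suppose $F_c\cong F_{c'}$. As $v_c$ and $v_{c'}$ split, the isomorphism extends
to a natural automorphism $a$ of $X\otimes-$ with $v_{c'}\circ a=v_c$. The spaces
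$\Hom_\g(V_i,X\otimes\CC)$ and $\Hom_\g(\CC,X\otimes V_i^*)$ are one dimensional
and come from the summand $V_i$ of $X$. On the first of them $v_c$ is
multiplication by $1$, on the second by $c_i$. So $a$ acts on them by $1$ and by
$c_i/c_i'$ respectively. Lemma \ref{det} gives $c_i=c_i'$.
\end{proof}

Together with Lemma \ref{local} this proves the last theorem of the introduction.

\subsection{One dimensional weight spaces}

Let $Y_E\subset\Spec Z\times\Spec Z$ be the reduced closed subvariety consisting
of the points $(\chi(\tau),\chi(\tau+\mu))$, where $\tau\in\h^*$ and $\mu$ is a
weight of $E$.

\begin{theo}\label{theovier}
Let $E$ be simple with one dimensional weight spaces. Then the isomorphism
classes of forms of $E\otimes-$ are in bijection with $\Pic Y_E$. For $\g=\sltwo$
and $\dim E=n+1$ we have
\[ \Pic Y_E\cong(\CC^\times)^{\lfloor(n-1)^2/4\rfloor}. \]
\end{theo}

\begin{proof}
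The endomorphism ring of the bimodule $E\otimes U$ is Kostant's algebra
$\mathcal A=(\End_\CC E\otimes U)^\g$. For our $E$ it is commutative, by a result
of Rozhkovskaya recalled in \cite[\S1]{ha}. Its center is $\CC[Y_E]$ by
\cite[Thm.~1.2]{ha}, which follows Mui\'c and Savin. So $\mathcal A=\CC[Y_E]$.

The functor $\mathcal L\mapsto\mathcal L\otimes_{\mathcal A}(E\otimes U)$ is an
equivalence from the finitely generated projective $\mathcal A$-modules to the
direct summands of finite sums of copies of $E\otimes U$. If $\mathcal L$ has
rank one, then $\mathcal L/\mathcal L\chi$ is free of rank one over the finite
dimensional algebra $\mathcal A/\mathcal A\chi$, for every maximal ideal $\chi$ of
$Z$. So the associated functor is a form of $E\otimes-$.

Conversely let $B$ be the bimodule of a form. By Lemma \ref{local} we have
$B/B\chi\cong E\otimes U/U\chi$ for all $\chi$. Let $Q$ be the quotient of $B$ by
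the sub-bimodule generated by its $E$-isotypic component. Then $Q=Q\chi$ for all
$\chi$. The isotypic components of $Q$ are finitely generated over $Z$, so $Q=0$.
Thus the projective bimodule $B$ is a summand of a finite sum of copies of
$E\otimes U$. The corresponding module $\mathcal L=\Hom_\g(E,B)$ satisfies
$\mathcal L/\mathcal L\chi\cong\mathcal A/\mathcal A\chi$ for all $\chi$, so it
has rank one.

For $\sltwo$ the components of $Y_E$ are the curves $\{(\tau^2,(\tau+m)^2)\}$,
where $m\ge0$ runs through $n,n-2,\ldots$. Each is isomorphic to the affine line.
The component for $m$ meets the one for $m'<m$ at $\tau=-(m\pm m')/2$. This gives
two points if $m'>0$ and one point if $m'=0$. At these points $\tau$ and
$\lambda=\tau+m$ are nonzero, so they are local coordinates, and the two branches
have slopes $1$ and $-1$. No point lies on three components.

Hence $\Pic Y_E\cong(\CC^\times)^b$, where $b$ is the first Betti number of the
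dual graph of this nodal curve. For $n=2r-1$ the graph has $r$ vertices and
$r(r-1)$ edges, so $b=(r-1)^2$. For $n=2r$ it has $r+1$ vertices and $r^2$ edges,
so $b=r(r-1)$.
\end{proof}

\section{\bf Outlook}

\subsection{Special weights}
Theorem \ref{theozwei} covers all central characters, but Theorem \ref{theoeins}
is proved only for very general $\tau$. Part (a) does need a restriction. For
$\sltwo$ every $U_\lambda$ embeds in the first Weyl algebra, and this algebra is
finitely generated and projective over its even part $U_{1/2}$. So every
$U_\lambda$ embeds in a matrix algebra over $U_{1/2}$. We do not know whether
part (b) holds for all $\tau$.

\subsection{Isogenies}
The construction in \ref{dilation} is special to $\sltwo$. For simple $\g$ of
rank at least two, we do not know whether an isogeny which is not an isomorphism
can occur in Theorem \ref{theoeins}(a).

\subsection{Diagram automorphisms}
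In Theorem \ref{theozwei} each virtual module $E_\sigma$ has nonnegative weight
multiplicities, and $\sum_\sigma E_\sigma=F(\CC)$ is an actual module. When
$\Gamma$ has more than one element, we have not shown that each $E_\sigma$ is an
actual module.

\end{document}
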